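\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\fa}{\|A\|_F^2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\title{A Short Proof of Universal Fluctuations\\ in Mean-Field Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb and Mukherjee proved four Berry--Esseen bounds which compare the magnetization of a ferromagnetic Ising model on a nearly regular weighted graph with its Curie--Weiss limit, at every temperature and external field. We give a short, self-contained proof of all four, under the original hypotheses. At low temperature, one application of H\"older's inequality replaces the comparison with the Curie--Weiss measure. At the critical point, a deterministic $\ell^p$ estimate for the graph Laplacian replaces the recursions and the analysis of negative eigenvalues. Two of the bounds also improve. For $d_N$-regular graphs on $N$ vertices, universality at the critical point holds under a spectral gap once $d_N\gg\sqrt N$, with no logarithmic loss, and universality at high temperature holds whenever $d_N\to\infty$.
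\end{abstract}

\section{Introduction}

The ferromagnetic Ising model describes $N$ binary spins which prefer to agree with one another. Let $A=A_N$ be a symmetric $N\times N$ matrix with $A_{ij}\ge0$ and $A_{ii}=0$. At inverse temperature $\beta>0$ and external field $B\in\R$, the model gives a configuration $\sigma\in\{-1,1\}^N$ the probability
\begin{equation}\label{eq:model}
\P(\sigma)\propto\exp\Big(\frac\beta2\sigma^\top A\sigma+BS\Big),\qquad S:=\sum_{i=1}^N\sigma_i.
\end{equation}
The main example is the adjacency matrix of a graph divided by its average degree. We are interested in the law of the average magnetization $\os:=S/N$.

For the complete graph (the Curie--Weiss model), the limit laws of $\os$ go back to \cite{EN}, and rates of convergence were obtained by Stein's method in \cite{CS,EL}. Limit laws are also known for several random graphs (see e.g.\ \cite{KLS,PS}). Following the universality of the free energy shown in \cite{BM}, Deb and Mukherjee \cite{DM} proved that the Curie--Weiss limits persist, with explicit rates, for general nearly regular $A$ and all $(\beta,B)$. Later work treats random fields at high temperature \cite{LDM} and subcritical lattice models \cite{GP,LSXX}. To our knowledge, the argument of \cite{DM} is still the only one which covers general $A$ at and below the critical temperature.

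This paper gives a much shorter proof of the main result of \cite{DM}, which consists of Theorems 1.1--1.4 there. We keep their numbering. No lemma of \cite{DM} is assumed, and the form of Stein's method that we need is proved in full. Apart from elementary inequalities, we use only the Perron--Frobenius and Riesz--Thorin theorems, and the FKG inequality for an optional improvement. The bounds on partition functions and rare events which \cite{DM} obtains along the way are not needed, and we do not revisit them.

\subsection{Main results}

We first fix the parameter regimes and the limit laws.

\begin{definition}
Put $\Theta_{11}:=\{\beta<1,B=0\}$, $\Theta_{12}:=\{B\ne0\}$, $\Theta_1:=\Theta_{11}\cup\Theta_{12}$, $\Theta_2:=\{\beta>1,B=0\}$ and $\Theta_3:=\{\beta=1,B=0\}$. Let $t$ be the following root of $t=\tanh(\beta t+B)$: zero in $\Theta_{11}\cup\Theta_3$, the root with the sign of $B$ in $\Theta_{12}$, and the positive root in $\Theta_2$. Outside $\Theta_3$, let $Z_\tau$ be a centered Gaussian with variance
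\[
\tau:=\frac{1-t^2}{1-\beta(1-t^2)}.
\]
Let $W$ have density proportional to $e^{-x^4/12}$.
\end{definition}

The denominator of $\tau$ is positive. This is clear in $\Theta_{11}$, and if $\theta:=\beta t+B\neq0$ then $1-t^2=\tanh'(\theta)<t/\theta\le1/\beta$.

\begin{definition}
Let $R_i:=\sum_jA_{ij}$, and let $r:=A\one-\one$ be the vector with entries $R_i-1$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A$, and set
\[
\fa:=\sum_{i,j}A_{ij}^2,\qquad \alpha_N:=\max_i\sum_jA_{ij}^2.
\]
The Kolmogorov--Smirnov distance is $d_{KS}(X,Y):=\sup_z|\P(X\le z)-\P(Y\le z)|$. The symbols $\lesssim$ and $O(\cdot)$ hide constants which depend on neither $N$ nor $\sigma$.
\end{definition}

\begin{theorem}\label{thm:unique}
Let $(\beta,B)\in\Theta_1$, and let $A$ satisfy
\begin{equation}\label{eq:basic}
\max_iR_i\lesssim1,\qquad \lambda_1\to1.
\end{equation}
Then
\[
d_{KS}\big(\sqrt N(\os-t),Z_\tau\big)\lesssim\frac{\fa+\|r\|_2^2+|t\,\one^\top r|}{\sqrt N}.
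\]
\end{theorem}

In $\Theta_2\cup\Theta_3$, two disjoint cliques do not behave like one (see \cite[Example 1.1]{DM}). Such matrices are excluded by the spectral gap condition
\begin{equation}\label{eq:gap}
\limsup_{N\to\infty}\lambda_2/\lambda_1<1.
\end{equation}

\begin{theorem}\label{thm:low}
Let $(\beta,B)\in\Theta_2$, and let $A$ satisfy \eqref{eq:basic} and \eqref{eq:gap}. Put $M(\sigma):=t$ if $S\ge0$ and $M(\sigma):=-t$ if $S<0$. Then
\[
d_{KS}\big(\sqrt N(\os-M(\sigma)),Z_\tau\big)\lesssim\frac{\fa+\|r\|_2^2+|\one^\top r|}{\sqrt N}.
\]
\end{theorem}

At the critical point, the row sums are assumed to be uniformly close to one:
\begin{equation}\label{eq:reg}
\|r\|_\infty\lesssim N^{-1/4}.
\end{equation}
This implies \eqref{eq:basic}, because $\min_iR_i\le\lambda_1\le\max_iR_i$.

\begin{theorem}\label{thm:crit}
Let $(\beta,B)\in\Theta_3$, and let $A$ satisfy \eqref{eq:gap} and \eqref{eq:reg}. Then
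\[
d_{KS}\big(N^{1/4}\os,W\big)\lesssim\delta_N:=\frac{\fa+|\one^\top r|}{\sqrt N}+\frac{\fa\sqrt{\alpha_N}+\|r\|_2}{N^{1/4}}.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm:unique} and \ref{thm:low} are as in \cite{DM}. The bound of \cite[Theorem 1.3]{DM} is
\[
\frac{\varepsilon_N}{\sqrt N}+\frac{\varepsilon_N\big(\sqrt{\alpha_N(\log N)^3}+\|r\|_\infty\log N\big)}{N^{1/4}}+\frac{(\log N)^2}{N^{1/4}}\sqrt{\|r\|_2^2+N^{-1/2}(\one^\top r)^2},
\]
with $\varepsilon_N\ge\fa+\log N$. It dominates each term of $\delta_N$, and so follows from Theorem \ref{thm:crit}.
\end{remark}

The last theorem allows much sparser matrices at high temperature.

\begin{theorem}\label{thm:high}
Let $(\beta,B)\in\Theta_{11}$, and let $\max_iR_i\to1$. Then
\[
d_{KS}\big(\sqrt N\os,Z_\tau\big)\lesssim\frac{1+\|r\|_2}{\sqrt N}+\frac{\fa}{N}.
\]
\end{theorem}

\begin{remark}\label{rem:high}
Either $\fa\le1$ or $N\alpha_N\ge\fa>1$, and in both cases $\fa/N\le(1+\fa\sqrt{\alpha_N})/\sqrt N$. Hence Theorem \ref{thm:high} implies the bound of \cite[Theorem 1.4]{DM}, which is
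\[
N^{-1/2}\Big(1+\fa\sqrt{\alpha_N\log N}+\big(1+\|A\|_F\,\alpha_N\log N\big)\|r\|_2\Big).
\]
\end{remark}

\subsection{Proof overview}

Throughout the paper, functions act on vectors coordinatewise, and
\[
m:=A\sigma,\qquad b:=\tanh(\beta m+B\one),\qquad \xi:=\sigma-b,\qquad \psi(x):=x-\tanh x,\qquad J:=\tfrac1N\one\one^\top.
\]
Thus $b_i$ is the conditional mean of $\sigma_i$ given the other spins. As in \cite{CS,DM}, Stein's method reduces the problem to showing that $\one^\top\xi$ changes little when every local field $m_i$ is replaced by $\os$. We keep this starting point, and also the Gaussian comparison of \cite[Lemma 4.1]{DM}; together they settle $\Theta_1$. Most of the work in \cite{DM} goes into three further problems, which we treat differently.

\emph{Low temperature.} In $\Theta_2$ the Gaussian comparison fails in the direction $\one$. The proof in \cite{DM} passes to the Curie--Weiss measure, writes it as a mixture of product measures, and localizes the mixing variable by the free energy theorem of \cite{BM}. We write $A=(A-\gamma J)+\gamma J$, where $\gamma$ is the spectral gap, and apply H\"older's inequality. The Gaussian comparison handles the first part, and a binomial tail bound handles the second.

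\emph{The critical point.} In $\Theta_3$ one must bound $\sum_i|m_i-\os|^3$. This is done in \cite{DM} through a maximum over $i$, which requires iterating an approximate fixed point equation about $\log N$ times and controlling the eigenvalues of $A$ near $-1$. We work in $\ell^3$ directly. For a regular graph there is an exact equation
\[
(I-A)b+\psi(m)=A\xi.
\]
Since $b_i$ and $\psi(m_i)$ both increase with $m_i$, each term on the left has $\ell^p$ norm at most $2\|A\xi\|_p$. The spectral gap then inverts $I-A$ on mean-zero vectors, in $\ell^p$ for each finite $p\ge2$.

\emph{Unequal row sums.} These produce the term $r^\top\sigma$, which \cite{DM} estimates by two backward inductions over powers of the coupling matrix, one for $\Theta_{11}$ and one for $\Theta_3$. We remove this term by replacing $\one^\top\xi$ with $w^\top\xi$. Here $w=(1-\beta)(I-\beta A)^{-1}\one$ in $\Theta_{11}$, and $w$ is the Perron vector in $\Theta_3$. The replacement costs only $\|w-\one\|_2\lesssim\|r\|_2$.

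\subsection{Examples}

\begin{enumerate}
\item[(a)] \textbf{Regular graphs.} If $d_NA$ is the adjacency matrix of a $d_N$-regular graph, then $r=0$, $\fa=N/d_N$ and $\alpha_N=1/d_N$. Assume \eqref{eq:gap} in $\Theta_2\cup\Theta_3$. As $d_{KS}\le1$, the theorems give the rates
\[
\frac1{\sqrt N}+\frac1{d_N}\quad\text{in }\Theta_{11},\qquad\qquad\frac{\sqrt N}{d_N}\quad\text{in }\Theta_{12}\cup\Theta_2\cup\Theta_3.
\]
So $d_N\to\infty$ suffices in $\Theta_{11}$, as conjectured in \cite[Remark 1.2]{DM}. In $\Theta_3$ the requirement $d_N\gg\sqrt N\log N$ of \cite{DM} becomes $d_N\gg\sqrt N$. According to \cite[Example 1.3]{DM} (see also \cite{MX}), the limit can change when $d_N$ is of order $\sqrt N$.

\item[(b)] \textbf{Complete and complete bipartite graphs.} For $K_N$ and $K_{N/2,N/2}$ the rate is $N^{-1/2}$ in every regime. For $K_N$ this recovers the critical rate of \cite{CS,EL}. For $K_{N/2,N/2}$ the matrix $A$ has the eigenvalue $-1$, which needs no special treatment below.
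\end{enumerate}

\section{Main technical lemmas}

The theorems rest on two estimates for the local fields, both proved in Section \ref{sec:lemmas}. Let $\Omega:=\{S\ge0\}$ in $\Theta_2$, and $\Omega:=\{-1,1\}^N$ otherwise. Write $\P_*:=\P(\cdot\mid\Omega)$, with expectation $\E_*$. By spin-flip symmetry in $\Theta_2$, we always have $\P_*\le2\P$.

The first lemma applies away from the critical point.

\begin{lemma}\label{lem:quad}
Let $(\beta,B)\in\Theta_1\cup\Theta_2$ and assume \eqref{eq:basic}. In $\Theta_2$, assume also \eqref{eq:gap} and $\|r\|_2^2=o(N)$. Then
\[
\E_*\|m-t\one\|_2^2\lesssim\fa+\|r\|_2^2.
\]
\end{lemma}

The second lemma applies at the critical point, and is deterministic. Recall that, by the Perron--Frobenius theorem, $\lambda_1$ is the operator norm of $A$ and has a non-negative eigenvector.

\begin{lemma}\label{lem:crit}
Let $(\beta,B)\in\Theta_3$ and assume \eqref{eq:gap} and \eqref{eq:reg}. For large $N$ the following hold.
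\begin{enumerate}
\item[(a)] For $p\in\{2,3\}$ and every configuration $\sigma$, we have $\|m-\os\one\|_p\lesssim\|A\xi\|_p+\|r\|_p$.
\item[(b)] Let $w\ge0$ satisfy $Aw=\lambda_1w$ and $\one^\top w=N$. Then
\[
\|w-\one\|_2\lesssim\|r\|_2,\qquad\|w\|_\infty\lesssim1,\qquad N|\lambda_1-1|\lesssim|\one^\top r|+\|r\|_2^2.
\]
\end{enumerate}
\end{lemma}

\section{Proof of main results}

We begin with the tools common to all regimes. For a function $\Phi$ of the spins, let $\nabla_i\Phi(\sigma):=\Phi(\sigma)-\Phi(\sigma^i)$, where $\sigma^i$ is $\sigma$ with its $i$-th spin set to $-1$. Since $\Phi(\sigma^i)$ depends only on the other spins,
\begin{equation}\label{eq:ibp}
\E[\xi_i\Phi]=\E[\xi_i\nabla_i\Phi].
\end{equation}
The next two lemmas are derived from this identity in Section \ref{sec:supp}. Both assume only $\max_iR_i\lesssim1$.

\begin{lemma}\label{lem:center}
Fix $k\ge1$ and $p\ge2$.
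\begin{enumerate}
\item[(a)] $\E|c^\top\xi|^k\lesssim\|c\|_2^k$, uniformly over $c\in\R^N$.
\item[(b)] $\big(\E\|A\xi\|_p^{pk}\big)^{1/k}\lesssim\fa\,\alpha_N^{p/2-1}$.
\item[(c)] $\E\big[(\one-b)^\top\xi\big]^2\lesssim N$.
\end{enumerate}
\end{lemma}

To state the second lemma, set
\[
(a,\,Y,\,g(x)):=\begin{cases}(N^{1/2},\,Z_\tau,\,x/\tau)&\text{in }\Theta_1\cup\Theta_2,\\ (N^{3/4},\,W,\,x^3/3)&\text{in }\Theta_3,\end{cases}
\qquad T:=\frac{S-Nt}{a},\qquad X:=\frac{a\,\one^\top\xi}{N(1-t^2)}.
\]
Let $\mathcal F$ be the class of $1$-Lipschitz functions $f:\R\to[-1,1]$. Let $\pi_N:=\sqrt N\,\P_*(S\le1)$ in $\Theta_2$, and $\pi_N:=0$ otherwise.

\begin{lemma}\label{lem:stein}
When $\sigma$ has law $\P_*$,
\begin{equation}\label{eq:stein}
d_{KS}(T,Y)\lesssim\sup_{f\in\mathcal F}\big|\E_*[(X-g(T))f(T)]\big|+\E_*\Big|\frac{\|b\|_2^2}{N}-t^2\Big|+\pi_N+\frac1{\sqrt N}.
\end{equation}
\end{lemma}

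The supremum in \eqref{eq:stein} is at most $\E_*|X-g(T)|$. Since $d_{KS}\le1$, in each proof we may restrict to large $N$ for which the claimed bound is at most $1$. Note also that \eqref{eq:basic} gives $\fa\ge\lambda_1^2\gtrsim1$.

\subsection{Proof of Theorems \ref{thm:unique} and \ref{thm:low}}

Put $\eta:=\fa+\|r\|_2^2$. Then $1\lesssim\eta\le\sqrt N$, so Lemma \ref{lem:quad} applies. Taylor's formula gives $b_i=t+\beta(1-t^2)(m_i-t)+O((m_i-t)^2)$. Summing over $i$ and using $\one^\top m=S+r^\top\sigma$, we get
\[
\sqrt N\,|X-T/\tau|\lesssim|r^\top\sigma|+\|m-t\one\|_2^2.
\]
Since $\sigma=\xi+(b-t\one)+t\one$ and $|b_i-t|\le\beta|m_i-t|$,
\[
|r^\top\sigma|\le|r^\top\xi|+\beta\|r\|_2\|m-t\one\|_2+|t\,\one^\top r|,\qquad
\Big|\frac{\|b\|_2^2}N-t^2\Big|\le\frac{2\beta\|m-t\one\|_2}{\sqrt N}.
\]
By Lemmas \ref{lem:quad} and \ref{lem:center}(a), the first two terms in \eqref{eq:stein} are therefore $O\big((\eta+|t\,\one^\top r|)/\sqrt N\big)$. This proves Theorem \ref{thm:unique}.

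In $\Theta_2$, the identity $\one^\top m=S+r^\top\sigma$ also gives $|T|\le\|m-t\one\|_2+\|r\|_2$, and so $\E_*T^2\lesssim\eta$. As $S\le1$ forces $|T|\ge t\sqrt N/2$, Chebyshev's inequality yields $\P_*(S\le1)\lesssim\eta/N$. Thus $\pi_N\lesssim\eta/\sqrt N$, and the bound of Theorem \ref{thm:low} holds conditionally on $S\ge0$. Conditionally on $S<0$, the variable $\sqrt N(\os-M(\sigma))$ has the law of $-T$ under $\P_*(\cdot\mid S>0)$. The latter measure is within total variation distance $\P_*(S=0)\lesssim\eta/N$ of $\P_*$. Since $Z_\tau$ is symmetric and continuous, the bound holds conditionally on $S<0$ as well. Averaging proves Theorem \ref{thm:low}.\qed

\subsection{Proof of Theorem \ref{thm:high}}

The norm of $\beta A$ on every $\ell^p$ is at most $\beta\max_iR_i$, which tends to $\beta<1$. From $m=A\xi+Ab$ and $|b_i|\le\beta|m_i|$ we get $\|m\|_p\lesssim\|A\xi\|_p$. In particular, by Lemma \ref{lem:center}(b),
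\begin{equation}\label{eq:highm}
\E\|b\|_2^2\le\E\|m\|_2^2\lesssim\fa.
\end{equation}
Let $w:=(1-\beta)(I-\beta A)^{-1}\one$, so that $v:=w-\one=\beta(I-\beta A)^{-1}r$. The Neumann series shows that $0\le w_i\lesssim1$ and $\|v\|_2\lesssim\|r\|_2$. Put $\Psi:=w^\top\psi(\beta m)$. Since $\xi=(I-\beta A)\sigma+\psi(\beta m)$,
\begin{equation}\label{eq:highid}
w^\top\xi=(1-\beta)S+\Psi,\qquad\text{that is,}\qquad\sqrt N\,(X-g(T))=\Psi-v^\top\xi.
\end{equation}
Lemma \ref{lem:center}(a) gives $\E|v^\top\xi|\lesssim\|r\|_2$. Lemma \ref{lem:center}(b) gives $\E|\Psi|\lesssim\E\|m\|_3^3\lesssim\fa\sqrt{\alpha_N}$. With \eqref{eq:stein}, \eqref{eq:highm} and Remark \ref{rem:high}, this already proves \cite[Theorem 1.4]{DM}.

For the sharper bound we use the FKG inequality \cite{FKG} in the manner of Newman \cite{New}. It states that under \eqref{eq:model} any two coordinatewise non-decreasing functions have non-negative covariance. The function $\Psi$ is non-decreasing, and has mean zero because it is odd. For $f\in\mathcal F$, both $T+f(T)$ and $T-f(T)$ are non-decreasing. Hence $|\E[\Psi f(T)]|\le\E[\Psi T]$. Next, by \eqref{eq:highid}, \eqref{eq:ibp}, the bound $0\le\psi'(x)\le x^2$ and \eqref{eq:highm},
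\[
(1-\beta)\sqrt N\,\E[\Psi T]\le\E[\Psi\,w^\top\xi]=\sum_iw_i\E[\xi_i\nabla_i\Psi]\lesssim\sum_{i,j}A_{ij}\big(\E m_j^2+A_{ij}^2\big)\lesssim\fa.
\]
The supremum in \eqref{eq:stein} is thus $O(\fa/N+\|r\|_2/\sqrt N)$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:crit}}

Here $T=N^{1/4}\os$ and $X=N^{-1/4}\one^\top\xi$. Take $w$ as in Lemma \ref{lem:crit}(b), and put $v:=w-\one$ and $u:=m-\os\one$. From $\xi=\sigma-m+\psi(m)$ and $w^\top m=\lambda_1w^\top\sigma$ we get
\[
\one^\top\xi=w^\top\psi(m)-(\lambda_1-1)w^\top\sigma-v^\top\xi,\qquad w^\top u=(\lambda_1-1)w^\top\sigma+v^\top\sigma.
\]
Since $|\psi''(x)|\le2|x|$ and $\|w\|_\infty\lesssim1$, Taylor's formula at $\os$ gives
\[
w^\top\psi(m)=N\psi(\os)+\psi'(\os)\,w^\top u+O\big(|\os|\,\|u\|_2^2+\|u\|_3^3\big).
\]
Now $0\le\psi'(\os)\le\os^2\le1$ and $|v^\top\sigma|\lesssim\sqrt N\|r\|_2$. Also $\|r\|_2\lesssim N^{1/4}$ by \eqref{eq:reg}, so $|w^\top\sigma|=|S+v^\top\sigma|\lesssim N^{3/4}(1+|T|)$. The last two displays therefore yield
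\begin{equation}\label{eq:drift}
\big|X-N^{3/4}\psi(\os)\big|\lesssim(1+T^2)\,\zeta,\qquad
\zeta:=\sqrt N|\lambda_1-1|+\frac{\|u\|_2^2}{\sqrt N}+\frac{\|u\|_3^3+\|r\|_2+|v^\top\xi|}{N^{1/4}}.
\end{equation}
By Lemmas \ref{lem:crit} and \ref{lem:center},
\[
(\E\zeta^6)^{1/6}\lesssim\frac{|\one^\top r|+\|r\|_2^2+\fa}{\sqrt N}+\frac{\fa\sqrt{\alpha_N}+\|r\|_3^3+\|r\|_2}{N^{1/4}}\lesssim\delta_N\le1,
\]
where we used $\|r\|_3^3\lesssim N^{-1/4}\|r\|_2^2\lesssim\|r\|_2$.

It remains to bound the moments of $T$. We have $|\nabla_i(T^3)|\lesssim N^{-3/4}(1+T^2)$, so \eqref{eq:ibp} gives $\E[XT^3]\lesssim1+\E T^2$. Moreover $\psi(x)/x^3$ is bounded below by a positive constant on $[-1,1]$. Multiplying \eqref{eq:drift} by $|T|^3$ and applying H\"older's inequality, we obtain
\[
\E T^6\lesssim\E\big[N^{3/4}\psi(\os)T^3\big]\lesssim1+\E T^2+\E[(1+|T|^5)\zeta]\lesssim1+(\E T^6)^{5/6}.
\]
Hence $\E T^6\lesssim1$. Since $|\psi(x)-x^3/3|\lesssim|x|^5$ and $|b_i|\le|m_i|$, it follows that
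\[
\E\Big|X-\frac{T^3}3\Big|\lesssim\frac{\E|T|^5}{\sqrt N}+\E[(1+T^2)\zeta]\lesssim\delta_N,\qquad
\frac{\E\|b\|_2^2}N\le\frac{2\E T^2+2\E\zeta}{\sqrt N}\lesssim\delta_N.
\]
Lemma \ref{lem:stein} finishes the proof.\qed

\section{Proofs of Lemmas \ref{lem:quad} and \ref{lem:crit}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
Let $\theta:=\beta t+B$, and let $\Q(\sigma)\propto e^{\theta S}$ be the law of independent spins with mean $t$. Put $y:=\sigma-t\one$. Expanding \eqref{eq:model} around $t\one$ gives
\[
\frac{d\P}{d\Q}=\frac{e^H}{\E_\Q e^H},\qquad H:=\frac\beta2y^\top Ay+\beta t\,r^\top y.
\]
As $\E_\Q H=0$, the denominator is at least $1$. By Jensen's inequality, for $\delta>0$,
\[
\delta\,\E_*\|Ay\|_2^2\le\log2+\log K,\qquad K:=\E_\Q\big[e^{H+\delta\|Ay\|_2^2}\,\ind_\Omega\big].
\]
Since $m-t\one=Ay+tr$, it suffices to show that $\log K\lesssim\fa+\|r\|_2^2$ for some fixed $\delta>0$.

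\smallskip
\emph{Gaussian comparison.} This step follows \cite[Lemma 4.1]{DM}. Let $s:=t/\theta$, with $s:=1$ if $\theta=0$. The function $z\mapsto\log\cosh\sqrt z$ is concave, so it lies below its tangent at $\theta^2$, which has slope $s/2$ (cf.\ \cite{JJ}). This gives the Kearns--Saul inequality \cite{KS}:
\[
\log\E_\Q e^{xy_i}=\log\cosh(\theta+x)-\log\cosh\theta-tx\le sx^2/2,\qquad x\in\R.
\]
Let $D=D_N$ be symmetric, with $\limsup s\lambda_{\max}(D)<1$ and $\min_iD_{ii}\ge-o(1)$. We claim that, for large $N$ and all $c\in\R^N$,
\begin{equation}\label{eq:gauss}
\log\E_\Q e^{\frac12y^\top Dy+c^\top y}\lesssim\sum_i|D_{ii}|+\|D\|_F^2+\|c\|_2^2.
\end{equation}
Deleting the diagonal of $D$ changes the exponent by at most $2\sum_i|D_{ii}|$, and raises $\lambda_{\max}(D)$ by at most $o(1)$. So assume that the diagonal is zero. The exponent is then affine in each $y_i$. Replacing the $y_i$, one at a time, by independent centered Gaussians of variance $s$ can therefore only increase the expectation. The left side of \eqref{eq:gauss} is thus at most
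\[
-\tfrac12\log\det(I-sD)+\tfrac s2\,c^\top(I-sD)^{-1}c.
\]
The claim follows from $\operatorname{tr}D=0$ and the inequality $-\log(1-x)\le x+x^2/(1-x)$ for $x<1$.

In $\Theta_1$ we have $\beta s<1$. For small $\delta$, we may then apply \eqref{eq:gauss} with $D=\beta A+2\delta A^2$ and $c=\beta tr$. As $\operatorname{tr}A^2=\fa$ and $\|A^2\|_F\le\lambda_1\|A\|_F$, this gives the required bound on $K$.

\smallskip
\emph{Low temperature.} In $\Theta_2$ we have $\theta=\beta t$ and $\beta s=1$. Fix $\gamma\in(0,1)$ with $\lambda_2\le1-\gamma$ for large $N$. Let $e:=\one/\sqrt N$, and let $e_1$ be a unit eigenvector for $\lambda_1$. The component of $e$ orthogonal to $e_1$ has norm at most $\|Ae-e\|_2/\gamma=\|r\|_2/(\gamma\sqrt N)=o(1)$. Hence $J-e_1e_1^\top$ has operator norm $o(1)$, and
\begin{equation}\label{eq:deflate}
\lambda_{\max}(A-\gamma J)\le\max(\lambda_1-\gamma,\lambda_2)+o(1)\le1-\gamma+o(1).
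\end{equation}

Next, the Cram\'er rate function of a spin under $\Q$ is
\[
\Lambda(x)=\int_t^x(\artanh z-\theta)\,dz=\frac\beta2(x-t)^2+\int_t^x(\artanh z-\beta z)\,dz.
\]
On $(0,1)$ the last integrand has the sign of $z-t$, and its derivative at $t$ is $(1-t^2)^{-1}-\beta>0$. So there is $\kappa>1$ with $\Lambda(x)\ge\frac{\kappa\beta}2(x-t)^2$ on $[0,1]$. Put $H_0:=\frac\beta2y^\top Jy=\frac{\beta N}2(\os-t)^2$. Chernoff's bound for the two tails of $\os$ gives
\begin{equation}\label{eq:chernoff}
\Q(H_0\ge x,\ S\ge0)\le2e^{-\kappa x},\qquad x\ge0.
\end{equation}

Choose $q$ with $1<q\gamma<\kappa$. Its conjugate exponent $p$ satisfies $p(1-\gamma)<1$. By H\"older's inequality,
\[
K\le\Big(\E_\Q e^{p(H-\gamma H_0+\delta\|Ay\|_2^2)}\Big)^{1/p}\Big(\E_\Q\big[e^{q\gamma H_0}\ind_\Omega\big]\Big)^{1/q}.
\]
The second factor is bounded, by \eqref{eq:chernoff}. The expectation in the first has the form \eqref{eq:gauss}, with $D=p\beta(A-\gamma J)+2p\delta A^2$ and $c=p\beta tr$. Here $D_{ii}\ge-p\beta\gamma/N$, and \eqref{eq:deflate} gives $\limsup s\lambda_{\max}(D)\le p(1-\gamma)+2ps\delta<1$ for small $\delta$. Thus $\log K\lesssim1+\fa+\|r\|_2^2\lesssim\fa+\|r\|_2^2$.
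\end{proof}

The next proof combines two classical devices. One is the passage from a spectral gap to $\ell^p$ decay by interpolation (see e.g.\ \cite{CGR}). The other is testing a semilinear equation against a power of its monotone term, as in \cite{BS}. Bounds in $\ell^p$ on the local fields also appear in \cite{LDM}, under a high-temperature assumption which makes the coupling matrix a strict contraction.

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Let $L:=\diag(R_1,\dots,R_N)-A=I-A+\diag(r)$ be the graph Laplacian. It is positive semidefinite, and $L\one=0$. By Weyl's inequality its second smallest eigenvalue is at least $1-\lambda_2-\|r\|_\infty$, which exceeds a fixed $\gamma>0$ for large $N$. For $z\ge0$ the matrix $e^{-zL}$ is stochastic. Hence $P_z:=e^{-zL}-J$ has norm at most $2$ on $\ell^\infty$, and at most $e^{-\gamma z}$ on $\ell^2$. For $2\le p<\infty$, the Riesz--Thorin theorem gives
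\[
\|P_z\|_{p\to p}\le\|P_z\|_{2\to2}^{2/p}\,\|P_z\|_{\infty\to\infty}^{1-2/p}\le2e^{-2\gamma z/p}.
\]
Since $I-J=\int_0^\infty P_zL\,dz$, we conclude that
\begin{equation}\label{eq:poincare}
\|(I-J)x\|_p\le\frac p\gamma\|Lx\|_p,\qquad x\in\R^N.
\end{equation}

(a) From $\psi(m)=m-b$ and $m-Ab=A\xi$ we get
\[
Lb+\psi(m)=\rho,\qquad\rho:=A\xi+\diag(r)b.
\]
Let $\varphi_i:=\psi(m_i)|\psi(m_i)|^{p-2}$. Both $\varphi_i$ and $b_i$ are increasing functions of $m_i$, so
\[
\varphi^\top Lb=\frac12\sum_{i,j}A_{ij}(\varphi_i-\varphi_j)(b_i-b_j)\ge0.
\]
Therefore $\|\psi(m)\|_p^p\le\varphi^\top\rho\le\|\psi(m)\|_p^{p-1}\|\rho\|_p$. This gives $\|\psi(m)\|_p\le\|\rho\|_p$, and then $\|Lb\|_p\le2\|\rho\|_p$. Writing $m=b+\psi(m)$ and using \eqref{eq:poincare} for $b$, we obtain
\[
\|(I-J)m\|_p\lesssim\|\rho\|_p\le\|A\xi\|_p+\|r\|_p.
\]
Finally, $Jm-\os\one=J\diag(r)\sigma$ has $\ell^p$ norm at most $\|r\|_p$.

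(b) Summing the coordinates of $Aw=\lambda_1w$ gives $N(\lambda_1-1)=r^\top w$. The vector $v:=w-\one$ therefore satisfies $Jv=0$ and
\[
Lv=\diag(r)w-(\lambda_1-1)w=(I-J)\big(r+\diag(r)v\big)-(\lambda_1-1)v.
\]
As $|\lambda_1-1|\le\|r\|_\infty$, \eqref{eq:poincare} gives $\|v\|_p\lesssim\|r\|_p+\|r\|_\infty\|v\|_p$. Hence $\|v\|_p\lesssim\|r\|_p$ for fixed $p$ and large $N$. The case $p=2$ gives the first claim, and also the third, since $r^\top w=\one^\top r+r^\top v$. The case $p=4$ gives $\|v\|_\infty\le\|v\|_4\lesssim N^{1/4}\|r\|_\infty\lesssim1$.
\end{proof}

\section{Supplementary proofs}\label{sec:supp}

Both lemmas proved here are variants of known results. Moment bounds for conditionally centered sums are standard (cf.\ \cite{Cha} and \cite[Lemma 3.1]{DM}). Lemma \ref{lem:stein} is a lattice version of the Stein bounds of \cite{CS,EL}. Its proof smooths $T$ by a uniform variable, as in the zero-bias coupling of \cite{GR}.

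\subsection{Proof of Lemma \ref{lem:center}}

We use $|\xi_i|\le2$ and $|\nabla_ib_j|\le2\beta A_{ij}$ throughout.

(a) Let $\|c\|_2=1$ and $\Phi:=c^\top\xi$. Then $|\nabla_i\Phi|\le d_i:=2|c_i|+2\beta\sum_jA_{ij}|c_j|$, and $\|d\|_2\le2+2\beta\lambda_1\lesssim1$. For even $k\ge2$, \eqref{eq:ibp} gives
\[
\E\Phi^k=\sum_ic_i\E[\xi_i\nabla_i(\Phi^{k-1})]\le2(k-1)\sum_i|c_i|d_i\,\E(|\Phi|+d_i)^{k-2}\lesssim1+\E\Phi^{k-2}.
\]
Induction bounds every even moment, and hence every moment.

(b) Apply (a) to each row of $A$. By Minkowski's inequality,
\[
\big(\E\|A\xi\|_p^{pk}\big)^{1/k}\le\sum_i\big(\E|(A\xi)_i|^{pk}\big)^{1/k}\lesssim\sum_i\Big(\sum_jA_{ij}^2\Big)^{p/2}\le\fa\,\alpha_N^{p/2-1}.
\]

(c) For $\Phi:=(\one-b)^\top\xi$ we have $|\nabla_i\Phi|\lesssim1+R_i\lesssim1$. As $b_i$ does not depend on $\sigma_i$, \eqref{eq:ibp} gives $\E\Phi^2=\sum_i\E[\xi_i(1-b_i)\nabla_i\Phi]\lesssim N$.\qed

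\subsection{Proof of Lemma \ref{lem:stein}}

Let $\epsilon$ denote the right side of \eqref{eq:stein}, and let $h:=2/a\le2/\sqrt N$. For any function $f$ we have $\nabla_if(T)=\frac{1+\sigma_i}2(f(T)-f(T-h))$. Summing \eqref{eq:ibp} over $i$ gives the exact identity
\begin{equation}\label{eq:lattice}
\E[Xf(T)]=\E\Big[V\,\frac{f(T)-f(T-h)}h\Big],\qquad V:=\frac{\sum_i(1+\sigma_i)(1-b_i)}{N(1-t^2)}.
\end{equation}
The variable $V$ is bounded, and its numerator equals $N-\|b\|_2^2+(\one-b)^\top\xi$. By Lemma \ref{lem:center}(c), $\E_*|V-1|\lesssim\epsilon$.

For $f\in\mathcal F$, identity \eqref{eq:lattice} also holds under $\P_*$, up to an error $O(\pi_N)$. Indeed, in $\Theta_2$ we may apply it to $f(T)\ind_{\{S\ge0\}}$, and the only extra term is $h^{-1}\E_*[Vf(T-h)\ind_{\{S\le1\}}]$. Let $\widetilde T:=T-hU$, where $U$ is uniform on $[0,1]$ and independent of $\sigma$. The difference quotient in \eqref{eq:lattice} is the conditional mean of $f'(\widetilde T)$ given $\sigma$. Consequently
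\begin{equation}\label{eq:approx}
\big|\E_*[f'(\widetilde T)-g(T)f(T)]\big|\lesssim\epsilon,\qquad f\in\mathcal F.
\end{equation}
Taking $f(x)=\max(-1,\min(x,1))$ shows that $\E_*|g(T)|\lesssim1+\epsilon$.

The density of $Y$ is proportional to $e^{-G}$, where $G(x):=\int_0^xg$. Fix $z\in\R$, put $\chi:=\ind_{(-\infty,z]}-\P(Y\le z)$, and define
\[
f(x):=e^{G(x)}\int_{-\infty}^x\chi e^{-G}=-e^{G(x)}\int_x^\infty\chi e^{-G}.
\]
Then $f'-gf=\chi$ except at $z$. For both choices of $g$, the function $G$ is even and $G(x+s)\ge G(x)+sg(x)+G(s)$ for $x,s\ge0$. Hence
\[
|f(x)|\le\int_0^\infty e^{-s|g(x)|-G(s)}\,ds.
\]
Uniformly in $z$, this gives $|f|\lesssim1$ and $|gf|\le1$, and therefore $|f'|\le2$ and $|(gf)'|\lesssim1+|g|$. In particular \eqref{eq:approx} applies to a fixed multiple of $f$, and
\[
\big|\P_*(\widetilde T\le z)-\P(Y\le z)\big|=\big|\E_*[f'(\widetilde T)-g(\widetilde T)f(\widetilde T)]\big|\lesssim\epsilon+h\,\E_*\big(1+|g(T)|\big)\lesssim\epsilon.
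\]
Finally, $\widetilde T\le T\le\widetilde T+h$ and $Y$ has a bounded density. So $d_{KS}(T,Y)\le d_{KS}(\widetilde T,Y)+O(h)\lesssim\epsilon$.\qed

\end{document}
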